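\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\He}{\mathrm{He}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Multiscale edges without exponential decay]{Unique recovery from multiscale edges without exponential decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marr's conjecture asserts that a signal of sufficiently rapid decay is determined, up to a constant factor, by the zeros of its Mexican hat wavelet transform at any sequence of scales $a_j\to\infty$. On the line, Allen and Kon proved it for exponential decay, disproved it for algebraic decay, and left the rates in between open. We show that, for regular weights $\omega$, the conjecture holds for the decay $e^{-\omega(|x|)}$ if and only if $\int_1^\infty\omega(r)r^{-2}\dd r=\infty$. We also determine which scales compensate for slower decay. Under mild regularity assumptions, non-negative signals are determined by their zeros at the scales $a_j$ if and only if
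\[
\int_1^\infty\frac{\omega(r)}{r^2}\dd r=\infty\qquad\text{or}\qquad\sum_j\frac1{a_j^2}=\infty.
\]
The counterexamples are positive Schwartz functions and exist in every dimension. The signal $e^{-|x|^{1/2}}$, singled out by Allen and Kon, is determined in its decay class by the scales $j^\alpha$ exactly when $0<\alpha\le 1/2$.
\end{abstract}

\maketitle

\section{Introduction}
The {\it multiscale edges} of an integrable function $f:\R^d\to\R$ are the zeros of its {\it wavelet transform}
\[
\mathcal{W}f(b,a):=a^{-\frac d2}\int_{\R^d}f(x)\,\psi\Big(\frac{x-b}{a}\Big)\dd x,\qquad b\in\R^d,\ a>0,
\]
with respect to the Mexican hat wavelet $\psi(x):=(|x|^2-d)e^{-|x|^2/2}$. We write
\[
Z_a(f):=\{b\in\R^d:\mathcal{W}f(b,a)=0\}.
\]
Marr and Hildreth introduced these sets as a model for edge perception \cite{MH}, and Marr suggested that they represent an image completely \cite{Marr}.

By a \emph{sequence of scales} we mean a sequence $0<a_1<a_2<\cdots$ that tends to infinity. Given a space $\mathcal{M}$ of real-valued functions, we say that $f\in\mathcal M$ is \emph{determined in $\mathcal M$ by the scales $(a_j)$} if every $g\in\mathcal M$ with $Z_{a_j}(g)=Z_{a_j}(f)$ for all $j$ is a constant multiple of $f$. Following \cite{AK}, we say that \emph{Marr's conjecture holds in $\mathcal M$} if this is so for every $f\in\mathcal M$ and every sequence of scales. Some decay has to be imposed, since Meyer found non-proportional periodic functions with the same edges at all scales \cite{Meyer}. This paper determines how much.

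\subsection{Prior work: Marr's conjecture with exponential decay}
The closest earlier work is that of Allen and Kon \cite{AK}. They show that, in dimension one, the edges at coarse scales determine the moments of a signal up to a common factor, and they deduce Marr's conjecture for exponentially decaying signals. They also show that it fails for algebraic decay. In \cite[Section~1.2]{AK} they point out that the conjecture remains open for decay between algebraic and exponential, and they give $e^{-|x|^{1/2}}$ as an example. We are not aware of later progress on this question.

There is an obstacle in each direction. For decay such as $e^{-|x|^{1/2}}$ the moments no longer determine the signal, so a uniqueness proof needs information beyond all orders of the expansion at coarse scales. A counterexample, on the other hand, must have the same moments as the given signal, must reproduce its zeros exactly at infinitely many scales, and must create no new ones.

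\subsection{Our contribution: Marr's conjecture without exponential decay}
For a weight $\omega$ as in Definition~\ref{def:weight}, we consider
\[
L^1_\omega(\R^d):=\Big\{f:\R^d\to\R\ :\ \int_{\R^d}|f(x)|e^{\omega(|x|)}\dd x<\infty\Big\}.
\]
Theorem~\ref{thm:main} shows that Marr's conjecture holds in $L^1_\omega(\R)$ if and only if $\omega$ satisfies the \emph{Carleman condition}
\begin{equation}\label{eq:C}
\int_1^\infty\frac{\omega(r)}{r^2}\dd r=\infty.
\end{equation}
This answers the question of Allen and Kon. The conjecture is true for the decay $e^{-|x|/\log|x|}$. It is false for $e^{-|x|/\log^2|x|}$ and for $e^{-|x|^\rho}$ with $0<\rho<1$, already for positive Schwartz functions and the dyadic scales $2^j$, $j\ge1$. The sufficiency of \eqref{eq:C} is a direct combination of the argument in \cite{AK} with the Denjoy--Carleman theorem. The necessity is the main difficulty.

When \eqref{eq:C} fails, the answer depends on the scales. Theorem~\ref{thm:muntz} shows that the \emph{M\"untz condition}
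\begin{equation}\label{eq:M}
\sum_{j}a_j^{-2}=\infty
\end{equation}
restores uniqueness for every signal with a non-zero moment, and hence for all non-negative signals, as soon as
\begin{equation}\label{eq:mild}
\int_1^\infty\frac{\mathrm{d}r}{r\,\omega(r)}<\infty.
\end{equation}
The last assumption holds for the decay $e^{-(\log|x|)^{1+\varepsilon}}$ and for anything faster. Conversely, call a sequence of scales \emph{regular} if the gaps $a_{j+1}^2-a_j^2$ are eventually monotone. If the scales are regular and both \eqref{eq:C} and \eqref{eq:M} fail, then Theorem~\ref{thm:counter} gives positive counterexamples in every dimension.

Our use of uniqueness sets in Theorem~\ref{thm:muntz} parallels the work of Alaifari, Bartolucci and Wellershoff on wavelet sign retrieval \cite{ABW}, where the magnitudes of a real wavelet transform are known and its signs are lost. They convert the equality of the nonlinear measurements into the vanishing of one holomorphic function, built from linear combinations of the two signals. A growth estimate places this function in a space on the half-plane, and a theorem on uniqueness sets for that space finishes the proof. The Mexican hat transform is not holomorphic in $b+ia$. However, we show that the transform of $g-cf$, suitably normalized and \emph{evaluated along an edge of $f$}, is a bounded holomorphic function of $a^2$ on a domain that is almost a half-plane. Condition \eqref{eq:M} makes $\{a_j^2\}$ a uniqueness set there. For the counterexamples we prove the matching non-uniqueness statement, Proposition~\ref{prop:nonunique}.

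\subsection{Other related literature}
Logan \cite{Logan} gave conditions under which a band-pass signal is determined by its zero-crossings. Yuille and Poggio \cite{YP} obtained uniqueness for generic signals from the edges at a continuum of scales. Hummel and Moniot \cite{HM} studied reconstruction when gradients along the edges are also known. Nodal curves as sets of unique continuation for the heat equation are studied in \cite{NV}.

If the spheres in Proposition~\ref{prop:nonunique} are replaced by the origin, the statement concerns the exponentials $e^{-t_js}$ and belongs to classical M\"untz theory, see \cite{LK}. Edges move with the scale, and the resulting functions are no longer exponentials. We treat them by combining the maximal term method of Wiman and Valiron \cite{Hayman} with an iteration modelled on Domar's proof of the Levinson--Sj\"oberg theorem \cite{Domar}. The proof of Theorem~\ref{thm:continuous} uses the Dirichlet quotient argument of Agmon and Nirenberg \cite{AN}.

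\subsection*{Notation}
We use the Fourier transform $\widehat f(\xi):=\int f(x)e^{-ix\cdot\xi}\dd x$ and the heat kernel $H_t(x):=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. Thus $\widehat{H_t}(\xi)=e^{-t|\xi|^2}$ and
\begin{equation}\label{eq:heat}
\mathcal Wf(b,a)=(2\pi)^{\frac d2}a^{2+\frac d2}\,\Delta(H_{a^2/2}*f)(b).
\end{equation}
The moments of a function on $\R$ are $\mu_n(f):=\int x^nf(x)\dd x$, $n\ge0$. Radial functions are identified with their profiles. Square roots of complex numbers are principal.

\section{Preliminaries}

\subsection{Weights and quasianalyticity}
\begin{dfn}\label{def:weight}
A \emph{weight} is a continuous, non-decreasing, concave function $\omega:[0,\infty)\to[0,\infty)$ such that $\omega(0)=0$, $\omega(r)/\log r\to\infty$ as $r\to\infty$, and $s\mapsto\omega(e^s)$ is convex for large $s$.
\end{dfn}
Each of the functions $r^\rho$ ($0<\rho\le1$), $r/\log^\beta r$ ($\beta>0$) and $\log^\beta r$ ($\beta>1$) agrees with a weight for large $r$, up to an additive constant. Weights are subadditive, and all absolute moments of a function in $L^1_\omega$ are finite.

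\begin{thm}[Denjoy--Carleman, {\cite[Theorem~19.11]{Rudin}}]\label{thm:DC}
Let $(M_n)_{n\ge0}$ be a positive log-convex sequence with $M_0=1$ and
\[
\int_1^\infty\log\Big(\sup_n\frac{r^n}{M_n}\Big)\frac{\mathrm{d}r}{r^2}=\infty.
\]
If $F\in C^\infty(\R)$ satisfies $\|F^{(n)}\|_\infty\le CM_n$ and $F^{(n)}(0)=0$ for all $n\geq 0$, then $F\equiv0$.
\end{thm}

We need the following classical consequence.

\begin{prop}\label{prop:carleman}
If the weight $\omega$ satisfies \eqref{eq:C} and all moments of $h\in L^1_\omega(\R)$ vanish, then $h=0$.
\end{prop}
\begin{proof}
Put $M_n:=\sup_{r>0}r^ne^{-\omega(r)}$. This sequence is log-convex, $M_0=1$, and $\|\widehat h^{(n)}\|_\infty\le CM_n$. Let $\phi(s):=\omega(e^s)$ be convex on $[s_0,\infty)$, where $s_0\ge0$. Given $s\ge s_0$, let $\lambda$ be the right derivative of $\phi$ at $s$ and let $n:=\lfloor\lambda\rfloor$. Convexity gives $\log M_n\le\lambda s-\phi(s)+\phi(s_0)$. Hence, for $r=e^s$,
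\[
\log(r^n/M_n)\ge\omega(r)-\log r-\phi(s_0),
\]
and Theorem~\ref{thm:DC} applies to $\widehat h$.
\end{proof}

\subsection{Uniqueness sets for bounded holomorphic functions}
By the Blaschke condition \cite[Theorem~15.23]{Rudin}, a bounded holomorphic function on a right half-plane is identically zero if it vanishes at distinct positive numbers $\zeta_j\to\infty$ with $\sum1/\zeta_j=\infty$. This persists on slightly smaller domains.

\begin{prop}\label{prop:blaschke}
Let $r_0>0$ and let $\varepsilon:[r_0,\infty)\to(0,\pi/4)$ be continuous and non-increasing, with $\int_{r_0}^\infty\varepsilon(r)\dd r/r<\infty$. Let $\varphi$ be bounded and holomorphic on
\[
D:=\{\lambda\in\C:|\lambda|>r_0,\ |\arg\lambda|<\pi/2-\varepsilon(|\lambda|)\}.
\]
If $\varphi$ vanishes at distinct positive numbers $\lambda_j\to\infty$ with $\sum1/\lambda_j=\infty$, then $\varphi(\lambda)=0$ for all large real $\lambda$.
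\end{prop}
\begin{proof}
After increasing $r_0$, the measure $\mathrm{d}m(r):=20\,\varepsilon(r)\dd r/r$ on $[r_0,\infty)$ has mass at most $1/2$. For $\Re\zeta>4r_0$ define
\[
\Psi(\zeta):=\zeta\exp\Big(-\int\frac{\zeta}{\zeta+r}\dd m(r)\Big).
\]
The real part of the integrand lies in $(0,1)$, so $|\zeta|/2\le|\Psi(\zeta)|\le|\zeta|$. We claim that $\Psi(\zeta)\in D$. By symmetry let $\theta:=\arg\zeta\ge0$. Then $\arg\Psi(\zeta)=\theta-\eta$, where
\[
\eta=\int\frac{r\Im\zeta}{|\zeta+r|^2}\dd m(r)\in[0,\tfrac14].
\]
This proves the claim if $\theta\le\pi/4$. If $\theta>\pi/4$, the last integrand is at least $1/9$ for $|\zeta|/4\le r\le|\zeta|/2$. Thus $\eta>\varepsilon(|\zeta|/2)\ge\varepsilon(|\Psi(\zeta)|)$, and the claim holds again.

By the intermediate value theorem, every large $\lambda_j$ equals $\Psi(\zeta_j)$ for some $\zeta_j\in[\lambda_j,2\lambda_j]$. The Blaschke condition gives $\varphi\circ\Psi\equiv0$, and the range of $\Psi$ contains all large real numbers.
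\end{proof}

\subsection{Edges at coarse scales}\label{sec:coarse}
In this subsection $d=1$, and all signals are real-valued with finite absolute moments of every order. We put
\begin{equation}\label{eq:E}
E_f(z,a):=\int_\R f(x)\,\psi(z-x/a)\dd x=a^{\frac12}\,\mathcal Wf(az,a).
\end{equation}
The Hermite polynomials are defined by $\He_n(z)e^{-z^2/2}=(-\partial_z)^ne^{-z^2/2}$. Their zeros are real and simple. If $\mu_l(f)=0$ for all $l<n$, then Taylor's formula gives
\begin{equation}\label{eq:expansion}
a^nE_f(z,a)=\frac{\mu_n(f)}{n!}\He_{n+2}(z)e^{-z^2/2}+O(1/|a|)
\end{equation}
uniformly for $z\in\R$ and $a\ge1$, and the same holds for every derivative in $z$. By \eqref{eq:heat}, we also have
\begin{equation}\label{eq:pde}
a\,\partial_aE_f=(\partial_z^2+z\partial_z+3)E_f.
\end{equation}

Suppose that $\mu_n(f)$ is the first non-zero moment of $f$, and let $z_*$ be a zero of $\He_{n+2}$. By \eqref{eq:expansion} and the implicit function theorem, for large $a$ the function $E_f(\cdot,a)$ has a unique zero $z_*(a)$ near $z_*$, and this zero depends smoothly on $a$. We call it an \emph{edge curve} of $f$. It satisfies
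\begin{equation}\label{eq:curve}
z_*(a)=z_*+O(1/a),\qquad a\,z_*'(a)=O(1/a).
\end{equation}
For the second estimate, note that $\partial_z^2+z\partial_z+n+3$ annihilates the main term in \eqref{eq:expansion}. Hence $a\partial_a(a^nE_f)=O(1/a)$ near $z_*$ by \eqref{eq:pde}, and we may differentiate implicitly.

\begin{thm}[Schur \cite{Schur}, see also \cite{LS}]\label{thm:schur}
For every $k\ge1$, the Laguerre polynomials $L_k^{(-1/2)}$ and $L_k^{(1/2)}$ are irreducible over $\mathbb Q$.
\end{thm}

The next statement is the moment argument of Allen and Kon \cite{AK}, written without exponential decay.

\begin{prop}\label{prop:moments}
Suppose that $f$ has a non-zero moment and that $Z_{a_j}(f)\subseteq Z_{a_j}(g)$ for a sequence of scales $(a_j)$. Then there is $c\in\R$ such that all moments of $g-cf$ vanish.
\end{prop}
\begin{proof}
Let $\mu_n(f)$ be the first non-zero moment of $f$, and choose $c$ such that $h:=g-cf$ has $\mu_n(h)=0$. Suppose that $h$ has a first non-zero moment $\mu_m(h)$, so that $m\ne n$. Let $z_*\neq0$ be a zero of $\He_{n+2}$. Since $E_h(z_*(a_j),a_j)=0$ for large $j$, equation \eqref{eq:expansion} gives $\He_{m+2}(z_*)=0$.

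Now $\He_{2k}(z)$ and $\He_{2k+1}(z)/z$ are multiples of $L_k^{(-1/2)}(z^2/2)$ and $L_k^{(1/2)}(z^2/2)$, respectively. By Theorem~\ref{thm:schur}, the degree of the algebraic number $z_*^2/2$ equals both $\lfloor n/2\rfloor+1$ and $\lfloor m/2\rfloor+1$. Thus $|m-n|=1$. This is impossible, because consecutive Hermite polynomials have no common zero.
\end{proof}

\subsection{Perturbed M\"untz systems}
The counterexamples rest on the following coefficient estimate. Let $Q:=\{s\in\C:|s-1|<1/2\}$ and $Y(s):=|\Im\sqrt s|$. On $Q$ we have
\begin{equation}\label{eq:Y}
\tfrac13|\Im s|\le Y(s)\le|\Im s|.
\end{equation}

\begin{lem}\label{lem:key}
For every $C_0\ge1$ there is $B\ge1$ with the following property. Let $\kappa>0$, and let $\Omega:[0,\infty)\to[0,\infty)$ be continuous, non-decreasing and concave, with
\[
\Omega(0)=0,\qquad\Omega(t)\ge t^{3/4},\qquad\int_1^\infty\frac{\Omega(t)}{t^2}\dd t<\infty.
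\]
Put $\delta(t):=\Omega(t)/t$. Then there is $T=T(C_0,\kappa,\Omega)$ such that the coefficients of a finite sum
\[
A(s)=\sum_{j=1}^Nc_je^{-t_js}m_j(s)
\]
satisfy $|c_j|\le e^{2t_j}$ whenever the following conditions hold.
\begin{itemize}
\item[(i)] $t_1\ge T$ and $\Omega(t_{j+1})-\Omega(t_j)\ge B$ for all $j<N$.
\item[(ii)] The functions $m_j$ are holomorphic on $Q$ and $|m_j(s)|\le C_0e^{\kappa\sqrt{t_j}Y(s)}$. Moreover, $|m_j(s)|\ge C_0^{-1}e^{\kappa\sqrt{t_j}Y(s)}$ if $\sqrt{t_j}\,Y(s)\ge C_0$.
\item[(iii)] $A=F_++F_-$, where $F_\pm$ are holomorphic on $Q$ and $|F_\pm(s)|\le e^{\Omega(t)}$ for all $t>0$ and $s\in Q$ with $\pm\Im s\ge3\delta(t)$.
\end{itemize}
\end{lem}

\begin{proof}
The function $\delta$ is non-increasing, tends to zero, and satisfies $\delta(t)\ge t^{-1/4}$. For $t\ge1$ define
\[
\sigma(t):=1+800\int_t^\infty\frac{\Omega(r)}{r^2}\dd r,\qquad V(t):=800\int_0^t\min\{\delta(r),\delta(1)\}\dd r,
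\]
and $\varrho(t):=t\sigma(t)+V(t)$. Then $\varrho'=\sigma$, so $\varrho$ is concave. The monotonicity of $\delta$ and $\Omega$ gives
\begin{equation}\label{eq:basic}
V(t)\ge800\,\Omega(t),\qquad V(2t)\le2V(t),\qquad\sigma(t)-\sigma(2t)\ge400\,\delta(t).
\end{equation}
We take $T\ge C_0^4$ so large that $\delta(T)\le10^{-4}$, $9\kappa^2\delta(T)\le1$, $\sigma(T)\le1.01$, and $\varrho(t)\le2t$ for $t\ge T$. We will increase $T$ below, depending only on $C_0$ and $\kappa$. Condition (i) and the monotonicity of $\delta$ imply
\begin{equation}\label{eq:sep}
\delta(t_k)\,|t_j-t_k|\ge|\Omega(t_j)-\Omega(t_k)|\ge B|j-k|.
\end{equation}
In particular, $t_j\ge j$.

It suffices to prove that $|c_j|\le e^{\varrho(t_j)}$ for all $j$. Suppose not. After dividing $A$ and $F_\pm$ by a number larger than one, which preserves (iii), we have
\[
|c_j|\le e^{\varrho(t_j)}\ \text{ for all }j,\qquad|c_k|=e^{\varrho(t_k)}\ \text{ for some }k.
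\]
Write $\nu:=t_k$, $\delta_0:=\delta(\nu)$, $\sigma_0:=\sigma(\nu)$ and $V_0:=V(\nu)$. Then $|c_k|e^{-\nu\sigma_0}=e^{V_0}$.

\emph{Step 1: an upper bound for $A$.} Let $\tau\ge T$. The tangent to $\varrho$ at $2\tau$ gives $\varrho(t)\le V(2\tau)+t\sigma(2\tau)$. Let $s\in Q$ with $\Re s\ge\sigma(\tau)$. By \eqref{eq:basic} and (ii),
\[
|A(s)|\le C_0e^{2V(\tau)}\sum_je^{\kappa\sqrt{t_j}-2\delta(\tau)t_j}\le\frac{C_0}{\delta(\tau)}\exp\Big(2V(\tau)+\frac{\kappa^2}{4\delta(\tau)}\Big).
\]
Since $1/\delta(\tau)\le\tau^{1/4}$ and $V(\tau)\ge\tau^{3/4}$, for $T$ large we obtain
\begin{equation}\label{eq:upper}
|A(s)|\le e^{3V(\tau)},\qquad s\in Q,\quad\Re s\ge\sigma(\tau),\quad\tau\ge T.
\end{equation}

\emph{Step 2: $A$ is large at a point near the real axis.} Fix a smooth function $\chi\ge0$ supported in $[4,5]$ with integral one. Put
\[
s(u):=\sigma_0-i\delta_0u,\qquad R_j(u):=\frac{m_j(s(u))}{m_k(s(u))},\qquad x_j:=\max\{\sqrt{t_j}-\sqrt\nu,0\}.
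\]
Then
\begin{equation}\label{eq:average}
\int\frac{A(s(u))\,e^{\nu s(u)}}{m_k(s(u))}\chi(u)\dd u=c_k+\sum_{j\ne k}c_je^{-(t_j-\nu)\sigma_0}I_j,
\end{equation}
where $I_j:=\int e^{i\delta_0(t_j-\nu)u}R_j(u)\chi(u)\dd u$.

For complex $u$ within distance one of $[4,5]$, inequality \eqref{eq:Y} gives $\delta_0\le Y(s(u))\le6\delta_0$. Also $\sqrt\nu\,\delta_0\ge\nu^{1/4}\ge C_0$. By (ii), $R_j$ is holomorphic there and bounded by $C_0^2e^{6\kappa\delta_0x_j}$. Cauchy's estimates, two integrations by parts and \eqref{eq:sep} yield
\begin{equation}\label{eq:Ij}
|I_j|\le\frac{C_1C_0^2\,e^{6\kappa\delta_0x_j}}{B^2(j-k)^2},
\end{equation}
with an absolute constant $C_1$.

The exponential factor in \eqref{eq:Ij} is absorbed by the concavity of $\varrho$. Indeed, for $t\ge\nu$,
\begin{align*}
\varrho(t)-\varrho(\nu)-\sigma_0(t-\nu)&=-800\int_\nu^t(t-r)\frac{\Omega(r)}{r^2}\dd r\\
&\le-\Omega(\nu)\Big(\frac t\nu-1-\log\frac t\nu\Big)\le-\delta_0(\sqrt t-\sqrt\nu)^2,
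\end{align*}
where we used $\log y\le2(\sqrt y-1)$. For $1\le t\le\nu$ the left-hand side is at most zero. Therefore
\[
|c_j|e^{-(t_j-\nu)\sigma_0}\le|c_k|e^{-\delta_0x_j^2}.
\]
Since $\delta_0(6\kappa x_j-x_j^2)\le9\kappa^2\delta_0\le1$, the sum in \eqref{eq:average} has modulus at most $10\,C_1C_0^2B^{-2}|c_k|$. We fix $B=B(C_0)\geq 1$ so that this is at most $|c_k|/2$. Then there is a point $s_0=s(u_0)$, with $4\le u_0\le5$, at which $|A(s_0)|\ge e^{V_0}/(2C_0)$. By (iii) and \eqref{eq:basic}, $|F_-(s_0)|\le e^{V_0/800}$. For $T$ large it follows that
\begin{equation}\label{eq:start}
\log|F_+(s_0)|\ge V_0/2\geq 1.
\end{equation}

\emph{Step 3: iteration.} Put $\tau_n:=2^n\nu$, $v_n:=2^{n-1}V_0$ and $y_n:=5\delta(\tau_n)$. By \eqref{eq:basic}, $V(\tau_n)\le2v_n$ and $\Omega(\tau_n)\le v_n/2$. We construct points $s_n$ with
\begin{equation}\label{eq:chain}
\log|F_+(s_n)|\ge v_n,\qquad|\Im s_n|\le y_n,\qquad|\Re s_n-\sigma_0|\le\sigma_0-\sigma(\tau_n).
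\end{equation}
The point $s_0$ has these properties by \eqref{eq:start}. Given $s_n$, consider the lower half of the disc with centre $\Re s_n+iy_n$ and radius $80y_n$. By the choice of $T$, it lies in $\{|s-1|\le1/4\}$. On its diameter, $\log|F_+|\le v_n/2$ by (iii). The harmonic measure of its circular arc at $s_n$ is at most $\frac4\pi\arctan\frac1{40}<\frac1{30}$. Since $\log|F_+|$ is subharmonic, there is a point $s_{n+1}$ on the arc with\begin{equation}\label{eq:gain}
\log|F_+(s_{n+1})|\ge15v_n.
\end{equation}
This gives the first condition in \eqref{eq:chain}. The third follows from
\[
|\Re s_{n+1}-\Re s_n|\le400\,\delta(\tau_n)\le\sigma(\tau_n)-\sigma(\tau_{n+1}).
\]
In particular $\Re s_{n+1}\ge\sigma(\tau_{n+1})$, so $|A(s_{n+1})|\le e^{12v_n}$ by \eqref{eq:upper}. If we had $|\Im s_{n+1}|>y_{n+1}$, then (iii), applied to $F_+$ or to $F_-=A-F_+$, would give
\[
|F_+(s_{n+1})|\le e^{12v_n}+e^{\Omega(\tau_{n+1})}\le2e^{12v_n},
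\]
contrary to \eqref{eq:gain}. So the second condition holds as well.

By \eqref{eq:chain}, $F_+$ is unbounded on a compact subset of $Q$. This contradiction proves the lemma.
\end{proof}

By duality, the lemma produces rapidly decaying solutions of the heat equation that vanish on prescribed spheres. We use the function
\[
J(z):=\int_{S^{d-1}}e^{iz\theta_1}\dd\theta,
\]
where $\mathrm{d}\theta$ is the normalized surface measure. It is a multiple of $z^{1-d/2}$ times the Bessel function of order $d/2-1$, and $J(z)=\cos z$ for $d=1$. Hankel's expansion \cite[\S7.21]{Watson} gives, with a constant $c_d>0$,
\begin{equation}\label{eq:hankel}
J(z)=c_d\,z^{-\frac{d-1}2}\Big(\cos\big(z-\tfrac{(d-1)\pi}4\big)+O\big(e^{|\Im z|}/|z|\big)\Big),\qquad\Re z>0,\ |z|\ge1.
\end{equation}

\begin{prop}\label{prop:nonunique}
Let $d\ge1$ and let $\omega$ be a weight for which \eqref{eq:C} fails. Let $0<t_1<t_2<\cdots$ have eventually monotone gaps and satisfy $\sum1/t_j<\infty$. Let $r_j>0$ satisfy $r_j=\kappa\sqrt{t_j}+O(1)$ for some $\kappa>0$. Then there is a real radial Schwartz function $p\ne0$ on $\R^d$ with $|p(x)|\le e^{-\omega(|x|)}$, $\int p=0$, and
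\[
(H_{t_j}*p)(x)=0\qquad\text{whenever }|x|=r_j,\quad j\ge1.
\]
\end{prop}

\begin{proof}
\emph{Step 1: choice of $\Omega$.} Put
\[
m_j(s):=(r_j)^{\frac{d-1}2}(\sqrt s)^{d-1}e^{-s}J(r_j\sqrt s),\qquad e_j(\xi):=e^{-t_j\xi^2}m_j(\xi^2),\quad\xi>0.
\]
By \eqref{eq:hankel}, condition (ii) of Lemma~\ref{lem:key} holds whenever $t_j$ is large. The constant $C_0$ depends only on $d$, $\kappa$ and an upper bound for $|r_j-\kappa\sqrt{t_j}|$. Let $B$ be the corresponding constant of the lemma.

Since $\sum1/t_j<\infty$, the gaps are unbounded, hence non-decreasing for $j\geq j_1$, say. Let $\Omega_0$ be the piecewise linear function with $\Omega_0(0)=0$ and $\Omega_0(t_j)=j+c$ for $j\ge j_1$. It is concave if $c$ is large. Since $\Omega_0(t)\le c+j_1+1+\#\{j:t_j\le t\}$, we have $\int_1^\infty\Omega_0(t)t^{-2}\dd t<\infty$. Thus
\[
\Omega(t):=2B\big(\Omega_0(t)+\omega(t)+t^{3/4}\big)
\]
satisfies the assumptions of the lemma, and $\Omega(t_{j+1})-\Omega(t_j)\ge2B$ for $j\geq j_1$.

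For each $j\geq j_1$ we insert an \emph{auxiliary} time $t\in(t_j,t_{j+1})$ with $\Omega(t)=\Omega(t_j)+B$, and we assign to it the radius $\kappa\sqrt t$. We relabel the enlarged sequence and define $m_j$ and $e_j$ as before. Conditions (i) and (ii) then hold for every finite set of indices beyond some $j_0$.

\emph{Step 2: a biorthogonal system.} Let $X:=L^1(\R,e^{-\Omega(|x|)}\dd x)$, with complex scalars, and let $I:=[1/2,2]$. Let $X_0\subset X$ consist of those $K\in L^1(\R)$ for which $\widehat K$ agrees on $I$ with a finite sum $\sum_{j\ge j_0}c_je_j$. We claim that
\begin{equation}\label{eq:coeff}
|c_j|\le e^{2t_j}\|K\|_X.
\end{equation}
By homogeneity, it suffices to show that $\|K\|_X\le1$ implies $|c_j|\le e^{2t_j}$. Define $A$ as in the lemma, and put
\[
F_+(s):=\int_{-\infty}^0K(x)e^{-ix\sqrt s}\dd x,\qquad F_-(s):=\int_0^\infty K(x)e^{-ix\sqrt s}\dd x
\]
on the upper and the lower half of $Q$, respectively. Both functions are continuous up to $Q\cap\R$, where their sum is $A$. By Morera's theorem, the formula $F_\pm=A-F_\mp$ extends them holomorphically to $Q$. If $\pm\Im s\ge3\delta(t)$, then \eqref{eq:Y} gives
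\[
|F_\pm(s)|\le\sup_{x\ge0}e^{\Omega(x)-\delta(t)x}\le e^{\Omega(t)},
\]
because $\Omega(x)\le\delta(t)x$ for $x\ge t$. Lemma~\ref{lem:key} now yields \eqref{eq:coeff}.

Each $c_l$, $l\geq j_0$, is therefore a well-defined bounded functional on $X_0$. By the Hahn--Banach theorem, it has the form $K\mapsto\int KP_l$ with $P_l(x)=O(e^{-\Omega(|x|)})$. The function $q_l(\xi):=\frac1{2\pi}\int P_l(x)e^{ix\xi}\dd x$ is smooth, and $\int KP_l=\int\widehat Kq_l$ for every Schwartz function $K$. Taking $\widehat K$ supported outside $I$ shows that $q_l$ is supported in $I$. Taking $\widehat K=e_j$ on $I$ shows that, for $j\ge j_0$, the integral $\int_Iq_le_j$ is $1$ if $j=l$ and $0$ otherwise.

The functions $q_l$ with auxiliary index $l$ thus span an infinite-dimensional space whose elements annihilate every original $e_j$ with $j\ge j_0$. Only finitely many original conditions remain. Hence some $q\ne0$ in this space satisfies
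\begin{equation}\label{eq:orth}
\int_Iq(\xi)e_j(\xi)\dd\xi=0\qquad\text{for every original index }j.
\end{equation}
The $e_j$ are real, so we may replace $q$ by a non-zero one among $\Re q$ and $\Im q$. This preserves the bound $\widehat q(x)=O(e^{-\Omega(|x|)})$.

\emph{Step 3: the radial function.} For $n\ge1$ let $p_n$ be the real radial Schwartz function on $\R^n$ with Fourier transform $e^{-|\xi|^2}q(|\xi|)$. Its integral is zero. In polar coordinates, $(H_t*p_d)(x)$ is a constant multiple of
\[
\int_Iq(\xi)\,e^{-(t+1)\xi^2}J(|x|\xi)\,\xi^{d-1}\dd\xi.
\]
By \eqref{eq:orth}, it vanishes on the required spheres.

It remains to check the decay. The function $p_1$ is the convolution of a Gaussian with a function that is $O(e^{-\Omega(|x|)})$. As $\Omega$ is subadditive, $p_1$ and each of its derivatives are $O(e^{-\Omega(|x|)})$. The classical identity $p_{n+2}(r)=-p_n'(r)/(2\pi r)$ extends this bound to all odd $n$. For even $n$ we have
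\[
p_n(x)=\int_\R p_{n+1}(x,u)\dd u=O(e^{-\Omega(|x|)/2}),
\]
since $2\Omega(|(x,u)|)\ge\Omega(|x|)+\Omega(|u|)$. As $\Omega\ge2\omega$, a small multiple of $p_d$ has all the required properties.
\end{proof}

\subsection{Radial potentials}
To prevent a perturbation from creating new edges, we use a class of signals that have exactly one edge at every scale. For a radial function $w$, continuous on $\R^d\setminus\{0\}$ and with $\int|x|^2|w(x)|\dd x<\infty$, define
\[
U_w(x):=\int_{|x|}^\infty\rho^{1-d}\int_\rho^\infty w(u)u^{d-1}\dd u\dd\rho.
\]
Then $\Delta U_w=w$ away from the origin, and $U_w>0$ if $w>0$. By Fubini's theorem, every non-decreasing function $\vartheta\ge0$ satisfies
\begin{equation}\label{eq:Udecay}
\int|U_w(x)|\vartheta(|x|)\dd x\le\frac1{2d}\int|x|^2|w(x)|\vartheta(|x|)\dd x.
\end{equation}
Let $\phi$ be a Schwartz function, and let $\phi^\sharp(\rho)$ be its mean over the sphere of radius $\rho$ about the origin. The integral of $\Delta\phi$ over the corresponding ball equals $|S^{d-1}|\rho^{d-1}(\phi^\sharp)'(\rho)$. Another application of Fubini's theorem gives
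\begin{equation}\label{eq:green}
\int U_w\,\Delta\phi=\int w(y)\big(\phi^\sharp(|y|)-\phi(0)\big)\dd y.
\end{equation}

\begin{prop}\label{prop:potential}
Let $w>0$ be radial and continuous on $\R^d\setminus\{0\}$, with $\int(|x|^2+|x|^3)w(x)\dd x<\infty$. For every $t>0$ there is $r_w(t)>0$ such that $\Delta(H_t*U_w)(x)$ has the same sign as $|x|-r_w(t)$. Moreover, $r_w(t)=\sqrt{2dt}+O(1)$ as $t\to\infty$.
\end{prop}
\begin{proof}
Equation \eqref{eq:green} with $\phi(y)=H_t(x-y)$ reads
\[
\frac{\Delta(H_t*U_w)(x)}{H_t(x)}=\int w(y)\Big(e^{-|y|^2/4t}\int_{S^{d-1}}\cosh\frac{|x||y|\theta_1}{2t}\dd\theta-1\Big)\dd y.
\]
The right-hand side is negative at $x=0$, increases strictly with $|x|$, and tends to infinity. This proves the first assertion.

Taylor's formula gives $\phi^\sharp(\rho)-\phi(0)=\rho^2\Delta\phi(0)/(2d)+O(\rho^3\|\nabla^3\phi\|_\infty)$. Inserting this into \eqref{eq:green}, we obtain, uniformly in $z\in\R^d$,
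\[
t^{1+\frac d2}\Delta(H_t*U_w)(\sqrt t\,z)=\frac{\int|y|^2w(y)\dd y}{8d}\,(|z|^2-2d)H_1(z)+O(t^{-1/2}).
\]
The sign therefore changes at $|z|=\sqrt{2d}+O(t^{-1/2})$.
\end{proof}

\section{Main Results: Marr's Conjecture without Exponential Decay}
We first assume that the edges are known at all large scales. We then turn to sequences of scales, where the continuous result is used in the proof.

\subsection{Continuous scales}
\begin{thm}\label{thm:continuous}
Let $f,g:\R\to\R$ have finite absolute moments of every order, and suppose that $f$ has a non-zero moment. Then the following are equivalent:
\begin{itemize}
\item[(i)] $g$ is a constant multiple of $f$,
\item[(ii)] $Z_a(f)\subseteq Z_a(g)$ for all large $a$,
\item[(iii)] there are two distinct edge curves $z_\pm(a)$ of $f$ with $E_g(z_\pm(a),a)=0$ for all large $a$, and $Z_{a_j}(f)\subseteq Z_{a_j}(g)$ for some sequence of scales.
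\end{itemize}
\end{thm}
\begin{proof}
Only the implication from (iii) to (i) needs a proof. By Proposition~\ref{prop:moments}, all moments of $h:=g-cf$ vanish for some $c\in\R$. Hence, by \eqref{eq:expansion},
\begin{equation}\label{eq:flat}
\sup_z|E_h(z,a)|=O(a^{-m})\qquad\text{for every }m.
\end{equation}
Suppose that $h\ne0$. Then $E_h(\cdot,a)$ is real-analytic, and it is not identically zero because $\widehat\psi$ vanishes only at the origin. We show that it cannot decay as fast as \eqref{eq:flat} between the two curves, on which it vanishes.

Let $z_-<z_+$ be the limits of the curves and put $s:=\log a$. Let $y\mapsto\alpha(s)+\beta(s)y$ be the affine map that sends $z_\pm$ to $z_\pm(e^s)$. By \eqref{eq:curve}, the functions $\alpha$, $\beta-1$, $\alpha'$ and $\beta'$ are $O(e^{-s})$. Define
\[
\Phi(y,s):=e^{-3s}E_h(\alpha(s)+\beta(s)y,e^s),\qquad z_-\le y\le z_+.
\]
Then $\Phi(z_\pm,s)=0$ for large $s$, and \eqref{eq:pde} becomes
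\[
\partial_s\Phi=-\beta^{-2}L\Phi+\gamma\,\partial_y\Phi,\qquad L:=-\partial_y^2-y\partial_y,
\]
where $\|\gamma(\cdot,s)\|_\infty=O(e^{-s})$.

We work in $L^2([z_-,z_+],e^{y^2/2}\dd y)$. On smooth functions that vanish at the endpoints, $L$ is symmetric and $\langle L\Phi,\Phi\rangle=\|\partial_y\Phi\|^2$. Since $\|\Phi(\cdot,s)\|>0$, the quotient $N(s):=\|\partial_y\Phi\|^2/\|\Phi\|^2$ is defined. The function $(L-N)\Phi$ is orthogonal to $\Phi$, so
\begin{align*}
\|\Phi\|^2N'&=2\langle(L-N)\Phi,\partial_s\Phi\rangle\\
&=-2\beta^{-2}\|(L-N)\Phi\|^2+2\langle(L-N)\Phi,\gamma\,\partial_y\Phi\rangle\le\tfrac12\beta^2\|\gamma\|_\infty^2\|\partial_y\Phi\|^2.
\end{align*}
Thus $N'\le Ce^{-2s}N$, and $N$ is bounded for large $s$. Consequently,
\[
\partial_s\log\|\Phi\|\ge-\beta^{-2}N-\|\gamma\|_\infty\sqrt N\ge-C'.
\]
So $\|\Phi(\cdot,s)\|$ is bounded below by a positive multiple of $e^{-C's}$, which contradicts \eqref{eq:flat}.
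\end{proof}

\subsection{Sampled scales}
We now pass from a sequence of scales to all large scales by the uniqueness set argument described in the introduction.

\begin{thm}\label{thm:muntz}
Let $\omega$ be a weight satisfying \eqref{eq:mild}, and let $(a_j)$ be any sequence of scales satisfying \eqref{eq:M}. Let $f,g\in L^1_\omega(\R)$, where $f$ has a non-zero moment. If $Z_{a_j}(f)\subseteq Z_{a_j}(g)$ for all $j$, then $g$ is a constant multiple of $f$.
\end{thm}
\begin{proof}
Let $\mu_n(f)$ be the first non-zero moment of $f$. Let $z_\pm$ be two distinct zeros of $\He_{n+2}$, and let $R>1+|z_\pm|$. For a large number $a_0\ge1$, consider
\[
S:=\big\{a\in\C:|a|>a_0,\ |\arg a|<\pi/4,\ \cos(2\arg a)>R^2/\omega(|a|)\big\}.
\]
Let $z\in\C$ with $|z|\le R$, and let $a\in S$, $x\in\R$ and $0\le\theta\le1$. With $u:=\theta|x|/|a|$, we have
\[
-\tfrac12\Re\big[(z-\theta x/a)^2\big]\le\tfrac12R^2+Ru-\tfrac12u^2\cos(2\arg a).
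\]
If $|x|\le|a|$, the last two terms add up to at most $R$. If $|x|\ge|a|$, they add up to at most
\[
\frac{R^2}{2\cos(2\arg a)}\le\frac{\omega(|a|)}2\le\frac{\omega(|x|)}2.
\]
Therefore, for every $m\geq 0$,
\[
|\psi^{(m)}(z-\theta x/a)|\le C_m(1+|x|)^{m+2}e^{\omega(|x|)/2}.
\]
Since $e^{\omega(|x|)/2}$ dominates every power of $|x|$, the integrals \eqref{eq:E} define bounded holomorphic functions $E_f$ and $E_g$ on $\{|z|<R\}\times S$. By Taylor's formula with integral remainder, \eqref{eq:expansion} holds uniformly on this set.

If $a_0$ is large, Rouch\'e's theorem shows that, for every $a\in S$, the function $E_f(\cdot,a)$ has exactly one zero in a fixed small disc around each of $z_\pm$, and that this zero is simple. The two edge curves thus extend holomorphically to $S$. The functions
\[
\varphi_\pm(\lambda):=E_g\big(z_\pm(\sqrt\lambda),\sqrt\lambda\big),\qquad\sqrt\lambda\in S,
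\]
are bounded and holomorphic, and they vanish at $\lambda=a_j^2$ for all large $j$.

Put $\varepsilon(r):=2R^2/\omega(\sqrt r)$. For $r_0$ large, the domain of $\varphi_\pm$ contains the set $D$ of Proposition~\ref{prop:blaschke}, and $\int_{r_0}^\infty\varepsilon(r)\dd r/r<\infty$ by \eqref{eq:mild}. That proposition and \eqref{eq:M} give $E_g(z_\pm(a),a)=0$ for all large real $a$. Theorem~\ref{thm:continuous} completes the proof.
\end{proof}

\begin{thm}\label{thm:counter}
Let $d\ge1$, let $\omega$ be a weight, and let $(a_j)$ be a regular sequence of scales. Suppose that both \eqref{eq:C} and \eqref{eq:M} fail. Then there are linearly independent, positive, radial Schwartz functions $f,g\in L^1_\omega(\R^d)$, both $O(e^{-2\omega(|x|)})$, such that
\[
\operatorname{sgn}\mathcal Wf(b,a_j)=\operatorname{sgn}\mathcal Wg(b,a_j),\qquad b\in\R^d,\ j\ge1.
\]
In particular, $Z_{a_j}(f)=Z_{a_j}(g)$ for all $j$.
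\end{thm}
\begin{proof}
Put $w(x):=2e^{-3\omega(|x|)}$, $t_j:=1+a_j^2/2$ and $r_j:=r_w(t_j)$. By Proposition~\ref{prop:potential}, $r_j=\sqrt{2dt_j}+O(1)$. Proposition~\ref{prop:nonunique}, applied with the weight $3\omega$, gives a radial function $p\ne0$ with $|p|\le w/2$ and $\int p=0$ such that $H_{t_j}*p$ vanishes on the sphere $|x|=r_j$ for every $j$.

Since $p$ is radial and has integral zero, \eqref{eq:green} gives $\Delta(H_t*U_p)=H_t*p$. Hence
\[
\Delta(H_{t_j}*U_{w+p})=\Delta(H_{t_j}*U_w)+H_{t_j}*p
\]
vanishes for $|x|=r_j$. As $w+p>0$, Proposition~\ref{prop:potential} also applies to $w+p$, and it shows that $r_{w+p}(t_j)=r_j$. Now define
\[
f:=H_1*U_w,\qquad g:=H_1*U_{w+p}.
\]
By \eqref{eq:heat}, both $\mathcal Wf(b,a_j)$ and $\mathcal Wg(b,a_j)$ have the sign of $|b|-r_j$.

The functions $f$ and $g$ are positive and radial. By \eqref{eq:Udecay}, $U_w$ and $U_{w+p}$ belong to $L^1_{2\omega}(\R^d)$. Since $\omega$ is subadditive, $f$, $g$ and each of their derivatives are $O(e^{-2\omega(|x|)})$. So they are Schwartz functions in $L^1_\omega(\R^d)$. Finally, $g=cf$ would imply $U_{w+p}=cU_w$, and thus $p=(c-1)w$. This is impossible because $p\ne0$, $\int p=0$ and $w>0$.
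\end{proof}

We can now state the characterization.

\begin{thm}\label{thm:main}
Let $\omega$ be a weight.
\begin{itemize}
\item[(a)] Marr's conjecture holds in $L^1_\omega(\R)$ if and only if $\int_1^\infty\omega(r)r^{-2}\dd r=\infty$. If the integral converges, then the conjecture fails in $L^1_\omega(\R^d)$ for every $d\ge1$, already for positive Schwartz functions and the scales $a_j=2^j$.
\item[(b)] Suppose that $\omega$ satisfies \eqref{eq:mild}, and let $(a_j)$ be a regular sequence of scales. Then the following are equivalent:
\begin{itemize}
\item[(i)] every $f\in L^1_\omega(\R)$ with a non-zero moment is determined in $L^1_\omega(\R)$ by the scales $(a_j)$,
\item[(ii)] the same holds for every positive Schwartz function $f\in L^1_\omega(\R)$,
\item[(iii)] $\int_1^\infty\omega(r)r^{-2}\dd r=\infty$ or $\sum_ja_j^{-2}=\infty$.
\end{itemize}
\end{itemize}
\end{thm}
\begin{proof}
(a) Assume \eqref{eq:C}, and let $f,g\in L^1_\omega(\R)$ have the same edges at a sequence of scales. If $f=0$, then $\mathcal Wg(\cdot,a_1)\equiv0$, so $g=0$. Otherwise $f$ has a non-zero moment by Proposition~\ref{prop:carleman}. By Proposition~\ref{prop:moments}, all moments of $g-cf$ vanish for some $c$, and Proposition~\ref{prop:carleman} gives $g=cf$. The remaining assertions follow from Theorem~\ref{thm:counter}, since the dyadic scales are regular and violate \eqref{eq:M}.

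(b) Clearly (i) implies (ii). Theorem~\ref{thm:counter} shows that (ii) implies (iii). Part (a) and Theorem~\ref{thm:muntz} show that (iii) implies (i).
\end{proof}

\begin{ex}
Consider the signal $f(x)=e^{-|x|^{1/2}}$ from \cite{AK}, which belongs to $L^1_\omega(\R)$ for $\omega(r)=\sqrt r/2$. We have $f=U_w$ with
\[
w(x)=\tfrac14\big(|x|^{-1}+|x|^{-3/2}\big)e^{-|x|^{1/2}},
\]
and $w$ is bounded below by a positive multiple of $e^{-2|x|^{1/2}}$. Let $(a_j)$ be regular with $\sum a_j^{-2}<\infty$. We apply Proposition~\ref{prop:nonunique} with the weight $2\sqrt r$, the times $t_j=a_j^2/2$ and the radii $r_w(t_j)$, and we rescale $p$ so that $|p|\le w/2$. As in the proof of Theorem~\ref{thm:counter}, the function $g:=U_{w+p}$ has the same edges as $f$ at every scale $a_j$ and is not a multiple of $f$. It satisfies $f/2\le g\le3f/2$.

Together with Theorem~\ref{thm:muntz}, this shows that $f$ is determined in $L^1_\omega(\R)$ by a regular sequence of scales if and only if \eqref{eq:M} holds. For $a_j=j^\alpha$, $\alpha>0$, the condition is $\alpha\le1/2$. The scales $\sqrt{j\log(j+1)}$ determine $f$, while the scales $\sqrt j\,\log(j+1)$ do not.
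\end{ex}

\begin{rmk}
The function $f$ in Theorem~\ref{thm:counter} depends only on $\omega$ and $d$. The Fourier transform of $g-f$ is supported in the annulus $1/2\le|\xi|\le2$. In particular, $f$ and $g$ have the same moments of every order, so knowing the moments does not remove the ambiguity.
\end{rmk}

\begin{rmk}
Part (a) of Theorem~\ref{thm:main} places no restriction on the signals or on the scales. Part (b) leaves three cases undecided when \eqref{eq:C} fails: weights that violate \eqref{eq:mild}, signals all of whose moments vanish, and irregular scales with $\sum a_j^{-2}<\infty$. Regularity of the scales is used only to construct the function $\Omega_0$ in Proposition~\ref{prop:nonunique}. We do not know whether Theorem~\ref{thm:counter} holds without it.
\end{rmk}

\end{document}
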